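\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bl}{\mathbf{l}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
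\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strong approximation for orbifolds of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Santens proved that finite descent explains every failure of strong approximation on a tame stacky curve of genus $g<1$ over a global field. We extend this to tame orbifolds of any dimension on which a split torus acts with general orbits of codimension one. If the Campana base has genus $g<1$, for instance if the orbifold is Fano, then descent along one finite torsor combined with the Brauer-Manin obstruction is the only obstruction. Over number fields we also treat $g=1$ when the geometric fundamental group is finite, away from the archimedean places unless the field is $\Q$. Under the $abc$ conjecture this range is optimal. The same method handles arbitrary multiplicity conditions on curves and gives weak approximation for Campana points on log Calabi-Yau lines.
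\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a global field $k$ of characteristic $p\ge 0$. An \emph{orbifold} over $k$ is a smooth, proper, geometrically connected Deligne-Mumford stack $X$ with a dense open subscheme. A rational point of $X$ need not extend to a given integral model. \emph{Strong approximation}, the density of $X(k)$ in $X(\A_k)$, is therefore a statement about the integral points on all models of $X$.

The orbifolds of dimension one are the stacky curves. Bhargava and Poonen \cite{BP} found one of genus $\frac12$ which violates the integral Hasse principle, and Christensen \cite{Chr} proved strong approximation away from a place in genus $<\frac12$. Santens \cite[Thm.~1.1]{San} then treated all tame stacky curves of genus $<1$, which are the Fano ones. He showed that $X(k)$ is dense in the descent set $X(\A_k)^\pi$ of a single finite \'etale torsor $\pi$. If the geometric fundamental group is abelian then $X(k)$ is also dense in the Brauer-Manin set.

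In higher dimension, Moerman \cite{Moe} determined when approximation holds for multiplicity conditions on split toric varieties, which includes toric root stacks. There are also results for quadric orbifolds \cite{MNS} and for classifying stacks \cite{Dhi,DLMW}.

We study the class which comes after the toric one and which reduces to stacky curves in dimension one. A \emph{$T$-orbifold} is an orbifold $X$ with a faithful action of a split torus $T$ of dimension $\dim X-1$. It has a rational quotient $X\dashrightarrow C$, where $C$ is a smooth proper curve. For a closed point $P\in C$ let $m_P$ be the minimum, and $d_P$ the greatest common divisor, of the multiplicities with which arcs on $X$ meet $P$. Following Campana \cite{Cam}, we use the minima to define the \emph{genus}
\begin{equation}\label{eq:genus}
g:=g(C)+\frac12\sum_P\Big(1-\frac1{m_P}\Big)\deg P .
\end{equation}
The \emph{stacky base} $B$ is the root stack of $C$ with order $d_P$ at $P$. Its genus satisfies $g(B)\le g$. Precise definitions, including that of tameness, are in \S\ref{sec:orb}. Tameness is automatic if $p=0$. Our hypothesis is
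\begin{equation}\tag{H}\label{H}
g<1,\qquad\text{or}\qquad k\text{ is a number field and } g(B)<g=1 .
\end{equation}
When $g=1$, the inequality $g(B)<1$ holds if $X$ has finite geometric fundamental group. If $g=1$ and $k\ne\Q$ then all density statements below are meant \emph{away from the archimedean places}, that is, after projection to the finite ad\`eles. In every other case they hold at all places.

\begin{theorem}\label{thm:main}
Let $X$ be a tame $T$-orbifold over $k$, of any dimension, which satisfies \eqref{H}.
\begin{enumerate}
\item There is a torsor $\pi:Y\to X$ under a finite \'etale group scheme $G$ such that the image of $X(k)$ is dense in
\[
X(\A_k)^{\pi,\Br}:=\bigcup_{a\in H^1(k,G)}\pi_a\big(Y_a(\A_k)^{\Br}\big).
\]
\item If $B$ is geometrically simply connected, for example if $X$ is, then the image of $X(k)$ is dense in $X(\A_k)^{\Br}$.
\end{enumerate}
\end{theorem}

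For a stacky curve we have $B=X$, the number $g$ is the usual genus and the twists $Y_a$ carry no Brauer-Manin obstruction. So (1) extends the descent theorem of Santens. From dimension two onwards the Brauer groups of the twists cannot be left out, see Example \ref{ex:brauer}. The case $g=1$ gives orbifold surfaces over $\Q$ which satisfy strong approximation although two general points lie on no rational curve, see Example \ref{ex:surface}.

\begin{corollary}\label{cor:fano}
Theorem \ref{thm:main} applies to every tame Fano $T$-orbifold. In particular, the \'etale Brauer-Manin obstruction is the only obstruction to the integral Hasse principle on its integral models.
\end{corollary}

The method also gives a stronger theorem for curves. Let $\cP$ be a finite set of separable closed points of $C=\PP^1_k$, with complement $C^\circ$. For each $P\in\cP$ let $M_P$ be a non-empty set of positive integers which is closed under taking multiples. A point $c\in C^\circ(k_v)$ is \emph{$M$-integral} if its intersection multiplicity with each $P$ lies in $M_P\cup\{0\}$; compare \cite{Moe}. Let $C^\circ(\A_k;M)$ be the restricted product of the $C^\circ(k_v)$ with respect to these points. Put $m_P=\min M_P$ and $d_P=\gcd M_P$, and define $g$ and $B$ as before. There is a natural map $C^\circ(\A_k;M)\to B(\A_k)$.

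\begin{theorem}\label{thm:curves}
Assume that the $m_P$ are prime to $p$ and that \eqref{H} holds. Let $\pi$ be a universal cover of $B$ over $k$. Then $C^\circ(k)$ is dense in the preimage of $B(\A_k)^\pi$ in $C^\circ(\A_k;M)$. If the geometric fundamental group of $B$ is abelian then it is dense in the preimage of $B(\A_k)^{\Br}$.
\end{theorem}

Taking $M_P=m_P\Z_{>0}$ recovers both parts of \cite[Thm.~1.1]{San}. Taking $M_P=\Z_{\ge m_P}$ gives the Campana points, and then $B=\PP^1$.

\begin{corollary}\label{cor:campana}
Let $k$ be a number field. If $\sum_P(1-1/m_P)\deg P\le2$ then the Campana points of $(\PP^1,\sum_P(1-1/m_P)P)$ satisfy weak approximation. Here the archimedean places are excluded if equality holds and $k\ne\Q$.
\end{corollary}

Weak approximation for Campana points on log Fano pairs was studied by Nakahara and Streeter \cite{NS}, and the main point of the corollary is the case of equality. For example, the ratios $a/c$ coming from coprime cubeful integers with $a+b=c$ satisfy weak approximation. That there are infinitely many such triples is due to Nitaj \cite{Nit}, see also \cite{Coh}. The corresponding result for four squareful numbers in arithmetic progression is in \cite{BBC}.

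Our last result shows that the restrictions in \eqref{H} are needed.

\begin{theorem}\label{thm:sharp}
\hfill
\begin{enumerate}
\item Let $k$ be a number field for which the $abc$ conjecture holds. If $C\cong\PP^1$ and $g(B)<1<g$, then the conclusions of Theorems \ref{thm:main}(1) and \ref{thm:curves} fail for the torsor given by a universal cover of $B$, even away from the archimedean places.
\item Over every global function field with $p\neq3$, the conclusion of Theorem \ref{thm:curves} fails for $\cP=\{0,1,\infty\}$ and $M_P=\Z_{\ge3}$. Here $g(B)<g=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat non-split tori. That case contains the surfaces $x^2-ay^2=f(z)$ with $f$ of any degree. We also prove nothing when $g(B)\ge1$, which includes all ordinary curves of positive genus. We do not know whether the archimedean places can be included when $g=1$ and $k\ne\Q$.
\end{remark}

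\subsection*{Structure}
In \S2 we collect the results on stacks that we need. In \S3 we give a criterion for a point of a $T$-orbifold to be integral in terms of valuations.

The main step is in \S4. We show how to move a rational point of $\PP^1$ so that its multiplicities at $P$ change by multiples of given integers $l_P$, with prescribed changes at finitely many primes. In genus $<1$ we use parametrisations of the kind found by Beukers \cite{Beu}. In genus $1$ we take multiples of a point on an elliptic curve, a device which is used in \cite{Nit,Coh,BBC} to force a prime to divide a value to higher order.

In \S5 we use class field theory to construct a point whose multiplicities are divisible by the $d_P$. We then run the Euclidean algorithm backwards, with one move for each step, until all multiplicities are allowed ones. Theorems \ref{thm:main} and \ref{thm:curves} are deduced in \S6. The examples and the proof of Theorem \ref{thm:sharp} are in \S7.

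\subsection*{Conventions}
If $p=0$ then every positive integer is prime to $p$. For a finite place $v$ we write $\OO_v$, $\F_v$ and $\varpi_v$ for the valuation ring, the residue field and a uniformizer, with $v(\varpi_v)=1$. The ring of $S$-integers is $\OO_S$. A vector is \emph{primitive} if the minimum of the valuations of its coordinates is $0$.

We write $T=\G_m^r$ and $N=\Z^r$, with standard basis $f_1,\dots,f_r$. For a scalar $\lambda$ and $n\in N$ we put $\lambda^n=(\lambda^{n_1},\dots,\lambda^{n_r})\in T$. The valuation of a point of $T$ is an element of $N$.

\section{Preliminaries}
\subsection{Adelic points}
Let $X$ be an orbifold with a model $\cX$ over some $\OO_S$. We use the topology of \cite{Chr}, in which $X(\A_k)$ is the restricted product of the $X(k_v)$ with respect to the $\cX(\OO_v)$. Each $k_v$-point lifts to a scheme which is smooth over $X$ \cite[Thm.~7.0.7]{Chr}. Hence $U(k_v)$ is dense in $X(k_v)$ for every dense open $U\subset X$.

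We refer to \cite[\S2.2, \S4]{San} for the twists $\pi_a:Y_a\to X$ of a $G$-torsor, the set $X(\A_k)^\pi=\bigcup_a\pi_a(Y_a(\A_k))$ and the Brauer-Manin pairing with $\Br X=H^2(X,\G_m)$. It is shown there that the evaluation of a Brauer class is locally constant, and that
\begin{equation}\label{eq:brdesc}
X(\A_k)^{\Br}\subset X(\A_k)^\pi
\end{equation}
if $G$ is smooth and of multiplicative type.

\subsection{Extending points}
We use the following valuative criterion of Bresciani and Vistoli \cite[\S3]{BV}.

\begin{proposition}\label{prop:BV}
Let $X$ be a proper Deligne-Mumford stack over $k$ whose stabilizers have order prime to $p$. Let $R\supset k$ be a discrete valuation ring with fraction field $K$ and let $x\in X(K)$. There is a unique $\kappa_0\ge1$ such that $x$ extends to a representable morphism from the $\kappa_0$-th root stack of $\Spec R$ at its closed point. If $R\subset R'$ is an extension of discrete valuation rings, then $x$ extends to $R'$ if and only if $\kappa_0$ divides the ramification index.
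\end{proposition}

By representability, $\kappa_0$ divides the order of a stabilizer.

We also note that a $k_v$-point of a separated model $\cX$ is integral if it becomes integral over a finite unramified extension $\OO'$ of $\OO_v$. Indeed, the diagonal of $\cX$ is finite and $\OO'\otimes_{\OO_v}\OO'$ is normal, so the descent datum extends uniquely from the generic fiber.

\subsection{Stacky curves}\label{sec:stacky}
Let $B$ be a tame stacky curve of genus $<1$ with a rational non-stacky point $c$. The following facts are in \cite[\S3.2, \S4]{San}, based on \cite{BN}.

The orders of the geometric stacky points are $(n,m)$ with $n,m\ge1$, or $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The geometric fundamental group is finite of order prime to $p$. The universal cover descends to a torsor $B'\to B$ over $k$ with a rational point above $c$.

We have $B'\cong\PP^1$ unless the orders are $(n,m)$ with $n\neq m$, in which case the stacky points are rational. If $B$ is geometrically simply connected then it is $\PP^1$ rooted at $0$ and $\infty$ with coprime orders, possibly equal to $1$.

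\section{Orbifolds of complexity one}\label{sec:orb}
\begin{definition}
A \emph{$T$-orbifold} is an orbifold $X$ with a dense open subscheme $U=T\times C^\circ$ such that translation on $U$ extends to a morphism $T\times X\to X$. Here $C^\circ$ is the complement of a finite set $\cP$ in a smooth proper geometrically connected curve $C$. We choose $\cP$ so large that every prime divisor in $X\setminus U$ either dominates $C$ or lies over a point of $\cP$.
\end{definition}

By Rosenlicht's theorem and Hilbert's Theorem 90, every faithful action of $T$ on an orbifold of dimension $r+1$ has this form.

An \emph{arc} is a $k$-morphism $\Spec R\to X$, with $R$ a discrete valuation ring, whose generic point is a point $(t,c)$ of $U$. If $c$ specializes to a closed point $P$ with uniformizer $z_P$, the \emph{type} of the arc is
\[
(\ord t,\ \ord z_P(c))\in N\times\Z_{>0}.
\]
Let $\Lambda_P$ be the set of these types. It is non-empty by properness. If $c$ specializes to the generic point $\eta$ of $C$, the type is $\ord t\in N$, and these types form a set $\Lambda_\eta$. A prime divisor of $X$ has a type, namely that of its local ring on an \'etale chart.

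For $b=(n,l)$ we write $l(b)=l$. We set
\[
m_P=\min\{l(b):b\in\Lambda_P\},\qquad d_P=\gcd\{l(b):b\in\Lambda_P\}.
\]
Both are $1$ if $P\notin\cP$. This defines the genus \eqref{eq:genus} and the stacky base $B$.

We call $X$ \emph{tame} if the points of $\cP$ are separable, and the $m_P$ and the orders of the stabilizers are prime to $p$. From now on $X$ is tame, and $e$ is a common multiple of the orders of the stabilizers which is prime to $p$. We may always add rational points to $\cP$.

\subsection{Integral points}
Fix models of $X$, $C$ and of the morphism $T\times X\to X$. For $c\in C^\circ(k_v)$ let $i_v(c,P)$ be the intersection multiplicity of $c$ with the closure of $P$. We say that $c$ \emph{meets} a finite set $Z\subset C$ at $v$ if it reduces into the closure of $Z$.

\begin{lemma}\label{lem:integral}
\hfill
\begin{enumerate}
\item We have $eN\subset\Lambda_\eta$.
\item Let $P\in\cP$ and $b\in\Lambda_P$. For almost all $v$, every $(t,c)\in U(k_v)$ with $(v(t),i_v(c,P))\in\Z_{>0}\,b$ lies in $\cX(\OO_v)$.
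\item Let $b\in\Lambda_\eta$. There is a finite set $Z\subset C$ such that, for almost all $v$, every $(t,c)\in U(k_v)$ with $v(t)\in\Z_{>0}\,b$ and $c$ not meeting $Z$ lies in $\cX(\OO_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with (2). Write $b=\kappa b_0$ with $\kappa\geq1$ and $b_0$ indivisible, and extend $b_0$ to a basis of $N\times\Z$. The dual basis consists of monomials $\xi_0,\dots,\xi_r$ in $t$ and $z_P$, which define a partial compactification $\A^1\times\G_m^r$ of $T\times\G_m$. The function $z_P$ is regular on it. Let $C_1$ be a neighbourhood of $P$ in $C^\circ\cup\{P\}$ on which $z_P$ is \'etale and vanishes only at $P$. Put
\[
V=(\A^1\times\G_m^r)\times_{\A^1}C_1,\qquad D=\{\xi_0=0\}.
\]
Then $V$ is smooth, $V\setminus D$ is open in $U$, and $T$ acts transitively on the geometric fibers of $D\to P$.

Let $\kappa_0$ be the integer which Proposition \ref{prop:BV} attaches to $\OO_{V,D}$. Take an arc $\Spec R\to X$ of type $b$, and let $R'$ be the local ring of $T_R$ at the generic point of its special fiber. Translate the arc by the tautological point of $T(R')$. The result is an arc of type $b$ whose centre on $V$ is the generic point of $D$. Thus $R'$ is an extension of $\OO_{V,D}$ with ramification index $\kappa$, and $\kappa_0\mid\kappa$.

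Now spread out. We obtain an open subscheme $\mathcal V'$ of a model $\mathcal V$ of $V$, and a morphism to $\cX$ from the $\kappa_0$-th root stack of $\mathcal V'$ along $\xi_0=0$. After omitting finitely many places, $\mathcal V'$ meets every fiber of $\{\xi_0=0\}$ over the closure of $P$.

A point $x$ as in (2) lies in $\mathcal V(\OO_v)$, and $\kappa_0\mid v(\xi_0(x))$. By transitivity there are a finite unramified extension $\OO'$ and $\tau\in T(\OO')$ with $\tau x\in\mathcal V'(\OO')$. This point lifts to the root stack. So $\tau x$, and hence $x$, lies in $\cX(\OO')$. Therefore $x\in\cX(\OO_v)$.

For (3) we may assume $b\neq0$. We argue in the same way with $V=\A^1\times\G_m^{r-1}\times C^\circ$. Here $T$ is transitive on the geometric fibers of $D\to C^\circ$, and $Z$ is the complement of the image of $D\cap\mathcal V'_k$ in $C$. For (1), note that $\kappa_0\mid e$ for every indivisible $b_0\in N$. An extension of $\OO_{V,D}$ with ramification index $e\kappa$ is then an arc of type $e\kappa b_0$.
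\end{proof}

\subsection{Covers}
\begin{lemma}\label{lem:cover}
Let $B'\to B$ be a geometrically connected torsor under a finite \'etale group scheme $G$. Its pullback to $U$ extends to a $G$-torsor $Y\to X$. The stack $Y$ is a tame $T$-orbifold with stacky base $B'$, and its genus $g'$ satisfies $g'-1=|G|(g-1)$.
\end{lemma}
\begin{proof}
Let $\psi:C'\to C$ be the map of coarse spaces, and let $Y$ be the normalization of $X$ in $T\times\psi^{-1}(C^\circ)$. By the definition of $d_P$, every arc of $X$ induces a morphism $\Spec R\to B$. Hence $Y\to X$ is \'etale in codimension one, and so everywhere by purity of the branch locus. The actions of $G$ and $T$ extend to $Y$ by normality.

Let $P'$ lie over $P$, with ramification index $r_P$. An arc of $Y$ of type $(n,l)$ at $P'$ maps to an arc of type $(n,r_Pl)$ at $P$. Conversely, for an arc of $X$ at $P$, the finite \'etale $R$-scheme $\Spec R\times_XY=\Spec R\times_BB'$ has a closed point over $P'$. It follows that $m_{P'}=m_P/r_P$ and $d_{P'}=d_P/r_P$. So $Y$ is tame with stacky base $B'$. The formula for $g'$ is the Riemann-Hurwitz formula for $\psi$.
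\end{proof}

In particular, the geometric fundamental group of $B$ is a quotient of that of $X$.

\subsection{Fano orbifolds}
We call $X$ \emph{Fano} if some $\omega_X^{-n}$ with $n>0$ is the pullback of a very ample line bundle on the coarse space. Corollary \ref{cor:fano} follows from Theorem \ref{thm:main} and the next proposition. Statements of this kind are known for complex varieties, see \cite{LS}.

\begin{proposition}
A tame Fano $T$-orbifold has genus $g<1$.
\end{proposition}
\begin{proof}
Let $\omega_T=\bigwedge_i dt_i/t_i$ and let $z$ be a separating function on $C$. The space $H^0(X,\omega_X^{-n})$ has a basis of eigenvectors $\sigma=h\,t^u(dz\wedge\omega_T)^{-n}$, with $h\in k(C)$ and weight $u\in\Hom(N,\Z)$.

Let $b_0\in N$ be indivisible. Take $V$ as in the proof of Lemma \ref{lem:integral}(3) and extract an $e$-th root of $\xi_0$. The resulting smooth variety maps to $X$ near the generic point of its boundary divisor. Choose a basis element $\sigma$ which does not vanish at the image of that point. Then $\sigma^{-1}$ pulls back to a regular pluricanonical form, so $-e\langle u,b_0\rangle-n\ge0$. Thus the weights lie in no closed half-space, and the monoid that they generate is a group.

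A non-constant function on $C$ is a ratio of two forms of equal degree in the basis elements. We may take these forms to be eigenvectors of the same weight. After multiplying both by a monomial of the opposite weight, we get two independent $T$-invariant sections of some $\omega_X^{-n'}$.

Over each $P\in\cP$ there is a prime divisor $D$ of $X$, since a function on $C$ whose only zero is $P$ must vanish on some divisor of $X$. Let $l\ge m_P$ be its multiplicity. The form $z_P^{-1}dz_P\wedge\omega_T$ has at most a simple pole along $D$. So an invariant section $h\,(dz_P\wedge\omega_T)^{-n'}$ satisfies $l\ord_Ph\ge n'(l-1)$. We obtain two independent sections of $\omega_C^{-n'}$ which vanish to order at least $n'(1-1/m_P)$ at each $P$. Hence $n'(2-2g)>0$.
\end{proof}

\section{Moving points on the line}\label{sec:move}
In this section and the next, $C=\PP^1_k$ has coordinates $[u:w]$, the set $\cP$ is a finite set of separable closed points containing $0$ and $\infty$, and $e$ is prime to $p$. Let $F_P$ be an irreducible binary form defining $P$, with $F_0=u$ and $F_\infty=w$.

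The letter $S$ denotes a finite set of places which contains the archimedean places and at least one finite place. We require that $\OO_S$ is principal, that $F_P\in\OO_S[u,w]$, and that $e$ and the discriminant of $\prod_PF_P$ lie in $\OO_S^\times$. For $v\notin S$ we then have $i_v(c,P)=v(F_P(u,w))$ for a primitive representative of $c$, and $c$ meets at most one point of $\cP$ at $v$. We say that $S$ is \emph{large} if it contains a certain finite set. This set depends on the fixed data but never on the point being moved.

\subsection{Approximation in the plane}
\begin{lemma}\label{lem:plane}
Let $\G_m$ act on $\A^2$ with weights $a,a'\ge1$. For each place $v$ let $\Omega_v\subset k_v^2$ be a non-empty open set. Assume that $\Omega_v$ is stable under $k_v^{\times e}$ if $v\in S$ and under $\OO_v^\times$ if $v\notin S$, and that it contains all primitive vectors for almost all $v$.
\begin{enumerate}
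\item There is a $y\in k^2$ which lies in every $\Omega_v$.
\item Let $k$ be a number field and $\Sigma$ a finite set of primes. Let $G$ be a weighted form over $k$ which takes a unit value on $\Omega_v$ for every $v\notin S$. Then we can choose $y$ such that the places $v\notin S$ with $v(G(y))\ne0$ have distinct residue characteristics, none of them in $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (2) and for $v\notin S$, let $\Omega_v^*\subset\Omega_v$ be the set where $G$ is a unit. Otherwise put $\Omega_v^*=\Omega_v$. Choose $y_0=(\alpha_0,\beta_0)\in(k^\times)^2$, with $G(y_0)\neq0$ in case (2). It lies in $\Omega_v^*$ for $v$ outside a finite set $S'\supset S$. By weak approximation choose $y_1=(\alpha_1,\beta_1)$ which lies in $\Omega_v^*$ for all $v\in S'$ and satisfies $(-\alpha_1/\alpha_0)^{a'}\ne(-\beta_1/\beta_0)^{a}$. The two components of
\[
\rho(\xi,\xi')=\big(\alpha_0\xi^{ea}+\alpha_1\xi'^{\,ea},\ \beta_0\xi^{ea'}+\beta_1\xi'^{\,ea'}\big)
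\]
then have no common zero on $\PP^1$. So outside a finite set $S''\supset S'$, the map $\rho$ sends primitive vectors into $\Omega_v$.

Take $s_1\in\PP^1(k)$ close to $[0:1]$ at $S'$ and close to $[1:0]$ at $S''\setminus S'$. Write $s_1=[\xi:\xi']$ with coprime $\xi,\xi'\in\OO_S$. Since $\rho(\lambda\xi,\lambda\xi')=\lambda^e\cdot\rho(\xi,\xi')$, the point $\rho(\xi,\xi')$ lies in $\Omega_v^*$ for $v\in S''$ and in $\Omega_v$ for all other $v$. The same holds for every point close to $s_1$ at $S''$. This proves (1).

For (2), let $Z\subset\PP^1_k$ be the reduced zero scheme of $G\circ\rho$. Choose $S''$ to be the set of all places above a finite set of places of $\Q$, which includes $\Sigma$ and the primes up to $[k:\Q]\deg Z$. We may assume that $G\circ\rho$ has a primitive vector of coefficients outside $S''$ and that $s_1\notin Z$. It suffices to find a point close to $s_1$ at $S''$ which meets $Z$ at no more than one place above each remaining prime.

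Choose a coordinate $s$ on $\PP^1_{\OO_S}$ with its pole at $s_1$. After adding a suitable algebraic integer of $k$ to $s$, the composite $Z\to\A^1_k\to\A^1_\Q$ is a closed immersion. So the closure $\mathcal Z$ of $Z$ injects into $\PP^1_\Z$ above all but finitely many primes. Above such a prime, a point with $s\in\Q$ meets $Z$ at no more than one place. For each of the finitely many other primes $q$ not below $S''$, the image of $\mathcal Z$ misses a point of $\PP^1(\F_q)$, because $q>[k:\Q]\deg Z$. Weak approximation over $\Q$ gives a value of $s$ which reduces to these points and is close to $\infty$ below $S''$.
\end{proof}

\subsection{Moves in genus less than one}
A \emph{signature} is a tuple $\bl=(l_P)_{P\in\cP}$ of positive integers prime to $p$. Its genus is $\frac12\sum_P(1-1/l_P)\deg P$. For $c\in C^\circ(k)$ let $R(c)$ be the finite set of places $v\notin S$ at which $c$ meets a point $P_v$ with $l_{P_v}>1$.

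\begin{definition}
An \emph{$\bl$-move} of $c$ consists of $c'\in C^\circ(k)$ and elements $g_P\in k^\times$ such that
\begin{equation}\label{eq:move}
i_v(c',P)-i_v(c,P)\equiv l_P\,v(g_P)\pmod{el_P}\qquad\text{for all }v\notin S,\ P\in\cP.
\end{equation}
It has \emph{increments} $(j_v)_{v\in R(c)}$ if $i_v(c',P_v)=i_v(c,P_v)+l_{P_v}j_v$. It is \emph{small} at $v\in S$ if all $g_P$ lie in $k_v^{\times e}$ and $c'$ lies in a $v$-adic neighbourhood of $c$ which is prescribed in advance.

If $k$ is a number field, we call $c$ \emph{$\Sigma$-separated} if the places $v\notin S$ at which it meets $\cP$ have distinct residue characteristics, none of them in $\Sigma$.
\end{definition}

\begin{proposition}\label{prop:spherical}
Let $\bl$ have genus $<1$, let $S$ be large and let $c\in C^\circ(k)$.
\begin{enumerate}
\item For any integers $j_v\ge0$ there is an $\bl$-move of $c$ with increments $(j_v)$ which is small at every $v\in S$.
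\item Let $k$ be a number field and $\Sigma$ a finite set of primes. Assume that $l_P\mid i_v(c,P)$ for all $P$ and all $v\notin S$. Then there is an $\bl$-move, small at every $v\in S$, such that $c'$ is $\Sigma$-separated.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $c=[u_0:w_0]$ with coprime $u_0,w_0\in\OO_S$. We will construct a pair $\Psi=(\Psi_1,\Psi_2)$ of weighted forms on $\A^2_k$, of equal degree and with no common zero outside the origin, together with $y_0\in k^2$ and weighted forms $G_P$ such that
\[
\Psi(y_0)=(u_0,w_0),\qquad F_P\circ\Psi=F_P(u_0,w_0)\,G_P^{l_P},\qquad G_P(y_0)=1.
\]
They will have the following two properties at each $v\notin S$.
\begin{itemize}
\item[(i)] If $v\in R(c)$ and $j\ge0$, there is $y\in k_v^2$ with $\Psi(y)$ primitive and $v(G_{P_v}(y))=j$.
\item[(ii)] If $l_P\mid i_v(c,P)$ for all $P$, there is $y\in k_v^2$ with $\Psi(y)$ primitive and all $F_P(\Psi(y))$ units.
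\end{itemize}

This suffices. For $v\in S$ let $\Omega_v$ be the set of $y$ for which all $G_P(y)\in k_v^{\times e}$ and $[\Psi(y)]$ lies in the prescribed neighbourhood. It contains $y_0$. For $v\notin S$ let $\Omega_v$ be the set where $\Psi(y)$ is primitive. In case (1) we add the condition $v(G_{P_v}(y))=j_v$ for $v\in R(c)$. Apply Lemma \ref{lem:plane}, with $G=\prod_PF_P\circ\Psi$ in case (2), and take $c'=[\Psi(y)]$ and $g_P=G_P(y)$.

Suppose first that $l_P=1$ outside two rational points of $\cP$. After a linear change of coordinates, which is invertible over $\OO_S$ for large $S$, these points are $0$ and $\infty$. Take
\[
\Psi(\alpha,\beta)=(u_0\alpha^{l_0},w_0\beta^{l_\infty}),\qquad y_0=(1,1),
\]
with weights $(l_\infty,l_0)$. For (i) use $y=(\varpi_v^j,1)$ or $(1,\varpi_v^j)$. For (ii), choose $y$ such that both coordinates of $\Psi(y)$ are units and then multiply $\alpha$ by a unit. This gives at least $(\#\F_v-1)/l_0$ reductions of $[\Psi(y)]$, and one of them avoids $\cP$ if $S$ is large.

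In the remaining cases, \S\ref{sec:stacky} shows that the universal cover of the root stack with orders $l_P$ is $\PP^1$. Over a separable closure $k_s$ it is given by a pair $\Psi^0$ of binary forms whose degree $d$ is prime to $p$. Each $F_P\circ\Psi^0$ is the $l_P$-th power of a product of linear forms, and all these linear forms are pairwise independent.

For large $S$ the following holds at all places of $k_s$ not above $S$. The integer $d$ is a unit, the pair $\Psi^0$ is integral with unit resultant, and the linear forms are primitive with pairwise independent reductions. We also require that $\#\F_v$ exceeds the number of linear forms. None of this depends on $c$.

The cover descends to $k$ with a rational point over $c$. So there are $M\in\mathrm{GL}_2(k_s)$ and $y_0\in k^2$ such that $\Psi=\Psi^0\circ M$ is defined over $k$ and $\Psi(y_0)=(u_0,w_0)$. This determines the $G_P$. From now on we compose the linear forms with $M$.

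Fix $v\notin S$. If $c$ does not meet $\cP$ at $v$ then $y_0$ satisfies (ii). So suppose that $i=i_v(c,P)>0$. On vectors over a separable closure of $k_v$ define
\[
\|y\|:=\max\big(|\Psi_1(y)|,|\Psi_2(y)|\big)^{1/d}.
\]
This function is Galois invariant, and it is the maximum norm of $My$. We have $\|y_0\|=1$. Exactly one of the linear forms, say $L$, is not a unit at $y_0$, and $v(L(y_0))=i/l_P$. By uniqueness the line $\ker L$ is defined over $k_v$.

Choose $y'\in\ker L$ with $\|y_0-y'\|=|L(y_0)|<1$. Say that $\Psi_1(y_0)$ is a unit. By Hensel's lemma we can rescale $y'$, keeping this distance, so that $\Psi_1(y')=\Psi_1(y_0)$. Two such vectors differ by a $d$-th root of unity which reduces to $1$. So $y'$ is unique, and hence lies in $k_v^2$.

The vector $y=y'+\varpi_v^j(y_0-y')$ satisfies $\|y-y_0\|<1$ and $L(y)=\varpi_v^jL(y_0)$, which gives (i). If $l_P\mid i$ then $y''=\varpi_v^{-i/l_P}(y_0-y')$ satisfies $\|y''\|=|L(y'')|=1$. The vectors $y''+\lambda y'$ with $\lambda\in\OO_v$ then have norm $1$ and reduce to $\#\F_v$ distinct directions. All the linear forms are units at one of them, which gives (ii).
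\end{proof}

\subsection{Moves in genus one}
\begin{proposition}\label{prop:euclid}
Let $k$ be a number field, let $\bl$ have genus $1$ and let $S$ be large. There is a finite set of primes $\Sigma$ with the following property. For every $\Sigma$-separated $c\in C^\circ(k)$ and all integers $j_v\ge0$, there is an $\bl$-move of $c$ with increments $(j_v)$ which is small at the finite places of $S$. If $k=\Q$ it can also be taken small at the real place.
\end{proposition}
\begin{proof}
We assume that $S$ contains the places which are ramified over $\Q$ or lie above a prime $\le7$. The geometric points with $l_P>1$ have orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $h$ be the largest order and let $\Phi=\prod_{l_P>1}F_P^{h/l_P}$. Its degree is divisible by $h$. For $a\ne0$, the smooth proper model $E_a$ of $aW^h=\Phi(u,w)$ has genus one. It is a cover of $\PP^1$ of degree $h$ with ramification index $l_P$ over $P$.

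For a finite place $v\in S$ there are finitely many curves $E_a$ over $k_v$ up to isomorphism. For each of them, the group of $k_v$-points of the Jacobian is profinite, and its order involves finitely many primes. Let $\Sigma$ consist of all these primes and those dividing $6e$.

Let $c=[u_0:w_0]$ be $\Sigma$-separated, with coprime $u_0,w_0\in\OO_S$. We may assume that $R(c)\neq\emptyset$. Put $E=E_{\Phi(u_0,w_0)}$, with origin $O=(u_0,w_0,1)$ and covering map $\psi_1:E\to\PP^1$. Let $\Theta\in E(k)$ correspond to the divisor class $\psi_1^*[c]-h[O]$.

We claim that every ramification point $x$ of $\psi_1$ satisfies $hx=\Theta$. This is clear for a totally ramified point $x_0$, and such a point exists. In general $x$ and $x_0$ are fixed by a deck transformation of prime order $q\mid h$. Its linear part $\sigma$ satisfies $1+\sigma+\dots+\sigma^{q-1}=0$, so $q(x-x_0)=0$.

Put $\psi=\psi_1\circ[2e]$ and write $\psi^*P=l_PD_P$. For any divisor $D$ we have
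\[
[2e]^*D\sim e(2e+1)D+e(2e-1)[-1]^*D.
\]
So there are functions $G_P\in k(E)^\times$ with divisor $D_P-eH_P$, where $H_P$ is a $k$-rational divisor whose support avoids $O$. We normalize them by $G_P(O)=1$. We will take
\[
Q=\nu\Theta,\qquad c'=\psi(Q),\qquad g_P=G_P(Q)
\]
for a suitable $\nu\in\Z$, with $Q$ outside the supports of the $D_P$ and $H_P$.

Let $v\notin S\cup R(c)$. Then $\Phi(u_0,w_0)$ is a unit. By Abhyankar's lemma $\psi_1$ extends to a finite map from a smooth model of $E$ to $\PP^1_{\OO_v}$. As $2e$ is a unit, so does $\psi$. The closures of the $D_P$ are \'etale and disjoint, and $i_v(\psi(Q),P)=l_P\,(Q\cdot D_P)_v$. The special fiber is irreducible, so
\[
v(G_P(Q))-v(G_P(O))\equiv(Q\cdot D_P)_v-(O\cdot D_P)_v\pmod e.
\]
This is \eqref{eq:move} at $v$, for every $\nu$.

Let $v\in R(c)$ and put $P=P_v$. The same smooth model exists over a finite extension of $k_v$. Let $\Delta\subset E(\overline{k}_v)$ be the kernel of reduction on this model, which is Galois stable. Let $\zeta\in k(E)$ be the usual parameter at $O$ of a short Weierstrass equation over $k$. A constant multiple $\gamma\zeta$, with $\gamma\in\overline k_v^\times$, is a parameter of the formal group and identifies $\Delta$ with the open unit disc. Put $\mu(x)=v(\gamma\zeta(x))$. The intersection number of $x,x'\in\Delta$ is
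\[
\mu(x-x')=v\big(\gamma\zeta(x)-\gamma\zeta(x')\big).
\]

Since $c$ meets $P$, the disc $\Delta$ contains exactly one point $x$ of $\bigcup_{P'}D_{P'}$. It lies on $D_P$, and $\mu(x)=i_v(c,P)/l_P\ge\frac16$. The residue characteristic $q$ is at least $11$ and $v(q)=1$, so $\mu(x)>v(q)/(q-1)$. The formal logarithm \cite[Thm.~IV.6.4]{Sil} gives
\[
\mu(nx)=\mu(x)+v(n)\qquad\text{for all non-zero } n\in\Z.
\]
The point $2ex$ is a ramification point of $\psi_1$, so $\Theta=2eh\,x$. In particular $\Theta$ has infinite order and $Q\in\Delta$. As $Q-x=(2eh\nu-1)x$ we find
\begin{equation}\label{eq:incr}
i_v(c',P)=l_P\,\mu(Q-x)=i_v(c,P)+l_P\,v(2eh\nu-1).
\end{equation}

A rational function without zeros or poles on an open disc has constant absolute value there. Hence for every $P'\in\cP$ we have
\[
v(G_{P'}(Q))=\sum_{x'\in\Delta}\ord_{x'}(G_{P'})\;v\big(1-\zeta(Q)/\zeta(x')\big).
\]
The part of $H_{P'}$ in $\Delta$ is Galois stable, so it contributes $e$ times the valuation of an element of $k_v^\times$. The divisor $D_{P'}$ contributes $\mu(Q-x)-\mu(x)$ if $P'=P$, and nothing otherwise. Thus \eqref{eq:move} holds at $v$ as well.

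It remains to choose $\nu$. If $\nu$ is divisible by a high power of every prime in $\Sigma$, then $Q$ is close to $O$ at the finite places of $S$, and the move is small there. The places of $R(c)$ have distinct residue characteristics outside $\Sigma$. So the Chinese remainder theorem gives an arithmetic progression of such $\nu$ with $v(2eh\nu-1)=j_v$ for all $v\in R(c)$. By \eqref{eq:incr} these have the required increments. Only finitely many of them put $Q$ in the support of some $D_P$ or $H_P$.

If $k=\Q$, the points $\nu\Theta$ with $\nu$ in this progression are dense in the identity component of $E(\R)$, since $\nu$ is even and $\Theta$ has infinite order. So we can also make the move small at the real place.
\end{proof}

\section{Points with prescribed valuations}\label{sec:core}
We keep the notation of \S\ref{sec:move} and put $U=T\times C^\circ$. Fix the following data:
\begin{itemize}
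\item a finite non-empty set $\Gamma_P\subset N\times\Z_{>0}$ for each $P\in\cP$;
\item a finite set $\Gamma_\eta\subset N$ which contains $\pm ef_1,\dots,\pm ef_r$;
\item a finite set $Z\supset\cP$ of closed points of $C$.
\end{itemize}
For $v\notin S$ we call $(t,c)\in U(k_v)$ \emph{$\Gamma$-integral} if one of the following holds:
\begin{itemize}
\item $(v(t),i_v(c,P))\in\Z_{>0}\,b$ for some $P\in\cP$ and $b\in\Gamma_P$;
\item $c$ does not meet $Z$, and $v(t)\in\Z_{>0}\,b$ for some $b\in\Gamma_\eta$;
\item $c$ does not meet $\cP$, and $v(t)=0$.
\end{itemize}
This is an open condition. Let $m_P$ and $d_P$ be the minimum and the greatest common divisor of $l(\Gamma_P)$. We assume that the $m_P$ are prime to $p$, that \eqref{H} holds, and that
\begin{equation}\label{eq:sc}
d_P=1\text{ for }P\neq0,\infty,\qquad\gcd(d_0,d_\infty)=1.
\end{equation}

\subsection{A chain of systems}
A \emph{system} is a tuple $\bb=(b_P)_{P\in\cP}$ of vectors $b_P=(n_P,l_P)\in N\times\Z_{>0}$ such that $(l_P)$ is a signature. We call $(t,c)$ \emph{$\bb$-integral} at $v$ if
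\[
l_P\mid i_v(c,P)\ \text{ for all }P\qquad\text{and}\qquad v(t)\equiv\sum_P\frac{i_v(c,P)}{l_P}\,n_P\pmod{eN}.
\]
Given a move $(c',(g_P))$ for the signature of $\bb$, we put $t'=t\prod_Pg_P^{n_P}$ and call $(t',c')$ a \emph{$\bb$-move} of $(t,c)$. By \eqref{eq:move} we have, for all $v\notin S$,
\begin{equation}\label{eq:bmove}
v(t')-v(t)\equiv\sum_P\frac{i_v(c',P)-i_v(c,P)}{l_P}\,n_P\pmod{eN}.
\end{equation}
In particular a $\bb$-move preserves $\bb$-integrality at $v$.

We now construct systems $\bb^0,\dots,\bb^s$. Choose $b^0_P\in\Gamma_P$ with $l(b^0_P)=m_P$. Suppose that $l(b^i_Q)\ne d_Q$ for some $Q\in\cP$. Then there is $b'\in\Gamma_Q$ with $l(b^i_Q)\nmid l(b')$. Choose integers $a>0$ and $a'\ge0$ such that
\begin{equation}\label{eq:chain}
b^{i+1}_Q:=a\,b'-a'\,b^i_Q\qquad\text{satisfies}\qquad l(b_Q^{i+1})=\gcd\big(l(b'),l(b^i_Q)\big),
\end{equation}
and put $b_P^{i+1}=b_P^i$ for $P\ne Q$. The process ends with a system $\bb^s$ of signature $(d_P)$. Each $l(b_P^i)$ divides $m_P$ and the genus decreases at each step. So $\bb^i$ has genus $<1$ for $i\ge1$.

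\subsection{The reciprocity condition}
From now on write $b^s_P=(n_P,d_P)$. Give $y=(\alpha,\beta)$ the weights $(d_\infty,d_0)$ and put
\[
\Psi(y)=(\alpha^{d_0},\beta^{d_\infty}),\qquad \Pi(y)=\alpha^{n_0}\beta^{n_\infty}\prod_{P\ne0,\infty}F_P(\Psi(y))^{n_P}.
\]
Then $\Pi(\lambda\cdot y)=\lambda^\varepsilon\,\Pi(y)$ for some $\varepsilon\in N$. Let $A$ be the finite group $N/(eN+\Z\varepsilon)$.

Choose $j,j'\in\Z$ with $jd_0-j'd_\infty=1$. Over any field, the vectors $y$ with $[\Psi(y)]=[z:1]\in C^\circ$ are exactly the multiples $\lambda\cdot(z^j,z^{j'})$. Define
\[
\theta=(\theta_1,\dots,\theta_r):U\to T,\qquad\theta(t,[z:1])=t\cdot\Pi(z^j,z^{j'})^{-1}.
\]
For $b=(n,l)\in\Gamma_P$ let $\delta(b)\in A$ be the class of $n-(l/d_P)n_P$. For $b\in\Gamma_\eta$ let $\delta(b)$ be the class of $b$.

Consider an arc of type $b$, or a $k_v$-point whose valuations as in the definition of $\Gamma$-integrality are exactly $b$. Since $d_P\mid l$, its image in $C$ is $[\Psi(y)]$ for a primitive $y$. The valuation of $\Pi(y)$ is $(l/d_P)n_P$ if $b\in\Gamma_P$ and $0$ if $b\in\Gamma_\eta$. It follows that
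\begin{equation}\label{eq:delta}
\text{the valuation of $\theta$ at this point has class $\delta(b)$ in $A$.}
\end{equation}

Let $\chi\in H^1(k,\Hom(A,\Q/\Z))$. Each $n\in A$ gives a character $\chi(n)\in H^1(k,\Q/\Z)$. We call $\chi$ \emph{admissible} if $\chi(\delta(b))=0$ for all $b\in\Gamma_\eta$, and $\chi(\delta(b))$ vanishes over $k(P)$ for all $P\in\cP$ and $b\in\Gamma_P$. To $\chi$ we attach the sum of cyclic algebras
\[
(\chi,\theta):=\sum_{i=1}^r(\chi(f_i),\theta_i)\in\Br U.
\]

\begin{theorem}\label{thm:core}
Let $S$ be large, and let $x_v\in T(k_v)\times(C\setminus Z)(k_v)$ for $v\in S$. Assume that
\begin{equation}\label{eq:recip}
\sum_{v\in S}\inv_v\big((\chi,\theta)(x_v)\big)=0
\end{equation}
for every admissible $\chi$ which is unramified outside $S$. Then there is $x\in U(k)$ which is $\Gamma$-integral at every $v\notin S$ and arbitrarily close to $x_v$ for $v\in S$. If $g=1$ and $k\neq\Q$, closeness is only claimed at the finite places of $S$.
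\end{theorem}
\begin{proof}
Take $S$ large enough for Propositions \ref{prop:spherical} and \ref{prop:euclid} to apply to the signatures of the $\bb^i$, and such that $\#\F_v>\deg Z$ for $v\notin S$. For $v\in S$ let $W_v\subset T(k_v)\times(C\setminus Z)(k_v)$ be an open neighbourhood of $x_v$. For $v\notin S$ let $W_v$ be the set of $\Gamma$-integral points. If $g=1$ and $k\ne\Q$ we take $W_v=U(k_v)$ for archimedean $v$. Put $W_v'=T(k_v)^e\cdot W_v$. We prove the following by descending induction on $i$.
\begin{itemize}
\item[$(*_i)$] There are a finite set $S'\supset S$ and a point $x\in U(k)$ which lies in $W'_v$ for $v\in S'$ and is $\bb^i$-integral at all $v\notin S'$.
\end{itemize}

\emph{Step 1: proof of $(*_s)$.} The group
\[
\Xi=A\otimes\Big(\A_k^\times\Big/k^\times\prod_{v\notin S}\OO_v^\times\Big)
\]
is finite. By class field theory its characters are the classes $\chi$ which are unramified outside $S$. Let $H\subset\Xi$ be generated by the elements $\delta(b)\otimes\varpi_v$ with $v\notin S$, where either $b\in\Gamma_\eta$, or $b\in\Gamma_P$ and $k(P)$ has a place of degree one over $v$. By the Chebotarev density theorem, each generator arises from infinitely many $v$, and every character which vanishes on $H$ is admissible. So \eqref{eq:recip} implies that the class of $(\theta(x_v))_{v\in S}$ lies in $H$.

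Write the inverse of this class as a sum of generators belonging to distinct places, and let $S'$ be the union of $S$ and these places. At each new place choose $x_v\in W_v$ whose valuations are exactly the corresponding $b$. For $b\in\Gamma_P$ this is possible because $P$ has a $k_v$-point. By \eqref{eq:delta} the class of $(\theta(x_v))_{v\in S'}$ in $\Xi$ is trivial.

Recall that $\OO_{S'}$ is principal. After translating the new points by elements of $T(\OO_v)$, we thus find $t_0\in T(\OO_{S'})$ with
\[
\theta(x_v)\in t_0\cdot T(k_v)^e\cdot(k_v^\times)^\varepsilon\qquad\text{for all }v\in S'.
\]
Therefore, for $v\in S'$, the open set
\[
\Omega_v=\big\{y\in k_v^2:(t_0\Pi(y),[\Psi(y)])\in W_v'\big\}
\]
is non-empty. It is stable under $k_v^{\times e}$. For $v\notin S'$ let $\Omega_v$ be the set of primitive vectors. Lemma \ref{lem:plane}(1) gives $y\in k^2$ in all $\Omega_v$, and $x=(t_0\Pi(y),[\Psi(y)])$ satisfies $(*_s)$.

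\emph{Step 2: $(*_{i+1})$ implies $(*_i)$.} Let $x=(t,c)$ and $S'$ satisfy $(*_{i+1})$. All moves in this step are taken relative to $S'$. If a move is small at $v$, for a sufficiently small neighbourhood, then it keeps $x$ in $W'_v$.

If $\bb^i$ has genus $1$, let $\Sigma$ be the set which Proposition \ref{prop:euclid} attaches to $S'$. We first apply a $\bb^{i+1}$-move from Proposition \ref{prop:spherical}(2). This preserves $(*_{i+1})$ with the same $S'$ and makes $c$ $\Sigma$-separated.

Let $Q,b',a,a'$ be as in \eqref{eq:chain}, and let $S_Q$ be the set of $v\notin S'$ at which $c$ meets $Q$. For $v\in S_Q$ there is $\kappa_v>0$ with
\[
(v(t),i_v(c,Q))\equiv\kappa_v\,b_Q^{i+1}\pmod{eN\times0}.
\]
Note that $l(b_Q^i)>1$. Proposition \ref{prop:spherical}(1) or Proposition \ref{prop:euclid} gives a $\bb^i$-move $x'=(t',c')$ with increment $\kappa_va'$ at each $v\in S_Q$, such that $x'\in W'_v$ for $v\in S'$. By \eqref{eq:bmove} and \eqref{eq:chain}, for $v\in S_Q$ we have
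\[
(v(t'),i_v(c',Q))\equiv\kappa_vb_Q^{i+1}+\kappa_va'b_Q^i=\kappa_va\,b'\pmod{eN\times0}.
\]
As $b'\in\Gamma_Q$, this means that $x'\in W'_v$. At $v\notin S'\cup S_Q$ the point $x$ is $\bb^i$-integral, because $\bb^i$ and $\bb^{i+1}$ agree away from $Q$. Hence so is $x'$. This proves $(*_i)$ with the set $S'\cup S_Q$.

\emph{Step 3: conclusion.} Let $x=(t,c)$ satisfy $(*_0)$. Since $b_P^0\in\Gamma_P$ we have $x\in W'_v$ for every $v$, and in particular $c\notin Z$. Let $S''\supset S$ be a finite set which contains all places where $c$ meets $Z$ or $v(t)\neq0$.

By weak approximation there is $\tau=(\tau_1,\dots,\tau_r)\in T(k)$ with $\tau^ex\in W_v$ for $v\in S''$. We choose the coordinates one after another, and make each a unit at the places outside $S''$ where an earlier one is not. For $v\notin S''$ the vector $v(\tau^et)$ is then a multiple of some $ef_i$. So $\tau^ex\in W_v$ for all $v$.
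\end{proof}

\section{The obstructions to strong approximation}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $X(\A_k)\ne\emptyset$. Then $C$ is a conic with points everywhere locally, so $C\cong\PP^1$.

We first prove (2). By \S\ref{sec:stacky} we can choose coordinates such that \eqref{eq:sc} holds, and we add $0$ and $\infty$ to $\cP$. Choose finite sets $\Gamma_P\subset\Lambda_P$ and $\Gamma_\eta\subset\Lambda_\eta$ which contain the types of all prime divisors in $X\setminus U$. We require that $l(\Gamma_P)$ has minimum $m_P$ and greatest common divisor $d_P$, and that $\pm ef_i\in\Gamma_\eta$. By Lemma \ref{lem:integral} this is possible, and there is a finite set $Z$ such that for almost all $v$ the $\Gamma$-integral points lie in $\cX(\OO_v)$.

Let $(x_v)\in X(\A_k)^{\Br}$, and consider a neighbourhood $\prod_{v\in S}W_v\times\prod_{v\notin S}\cX(\OO_v)$ of it. We may take $S$ so large that Theorem \ref{thm:core} applies and that $\Gamma$-integral points are integral outside $S$. We may also assume that $\cX$ is smooth over $\OO_S$ and contains a fiberwise dense open model $\mathcal U$ of $U$ on which the $\theta_i$ are units.

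Let $\chi$ be admissible and unramified outside $S$. Then $(\chi,\theta)$ comes from $H^2(\mathcal U,\mu_e)$. Its residue along a prime divisor of $X\setminus U$ of type $b$ is the pullback of $\chi(\delta(b))$, by \eqref{eq:delta}. This residue vanishes, because a divisor lying over $P$ is generically a stack over $k(P)$. There are no other prime divisors in $\cX\setminus\mathcal U$.

Absolute purity \cite{Fuj} is \'etale local, so it holds on the regular stack $\cX$. The Gysin sequence now shows that $(\chi,\theta)$ extends to $\Br\cX$. As $\Br\OO_v=0$, this class vanishes at $x_v$ for all $v\notin S$. Hence the sum of its invariants over $v\in S$ is zero.

There are finitely many such $\chi$. So for $v\in S$ we can move $x_v$ within $W_v$ to a point of $T\times(C\setminus Z)$ without changing any of these invariants. Then \eqref{eq:recip} holds, and Theorem \ref{thm:core} gives a rational point in the chosen neighbourhood.

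For (1), let $B'\to B$ be a universal cover over $k$ and let $\pi:Y\to X$ be the torsor given by Lemma \ref{lem:cover}. The twist $Y_a$ arises in the same way from $B'_a$. By that lemma it is a tame $T$-orbifold which satisfies \eqref{H}, has genus $1$ exactly when $X$ does, and has a geometrically simply connected stacky base. By (2) the image of $Y_a(k)$ is dense in $Y_a(\A_k)^{\Br}$. The claim follows from the continuity of $\pi_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Suppose first that $B$ is geometrically simply connected. Choose coordinates such that \eqref{eq:sc} holds. If necessary add $0$ and $\infty$ to $\cP$, with $M_P=\Z_{>0}$. Apply Theorem \ref{thm:core} with $N=0$, $e=1$, $Z=\cP$ and finite sets $\Gamma_P\subset M_P$ which have the same minimum and greatest common divisor as $M_P$. Since $A=0$ the condition \eqref{eq:recip} is empty. So $C^\circ(k)$ is dense in $C^\circ(\A_k;M)$.

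In general, a point in the preimage of $B(\A_k)^\pi$ lifts to a twist $B'_a$ of the universal cover. The coarse space $C'$ of this twist has local points, so it is a projective line. Let $\psi:C'\to C$ be the induced map. Its ramification index $r_P$ over $P$ divides $d_P$. For $P'$ over $P$ put $M'_{P'}=r_P^{-1}M_P$.

For almost all $v$, a point $c'$ is $M'$-integral if and only if $\psi(c')$ is $M$-integral. The stacky base of $M'$ is $B'_a$, and \eqref{H} is preserved by the Riemann-Hurwitz formula. The first case, applied to $C'$, now gives the first claim. The second follows from \eqref{eq:brdesc}.
\end{proof}

\section{Examples and the range of the genus}
\begin{example}\label{ex:brauer}
Let $k=\Q$. Blow up $\PP^1_t\times\PP^1_z$ in the closed point $t=z^2+1=0$. Let $X$ be obtained by taking square roots along the strict transforms of $t=0$ and $t=\infty$. This is a $\G_m$-orbifold of genus $0$.

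It has no multiple fibers, so its geometric fundamental group is generated by a loop around $t=\infty$ in a general fiber. This loop is trivial, since the fiber over $z=\sqrt{-1}$ has a component whose only stacky point is $t=\infty$. So $X$ is geometrically simply connected.

The quaternion algebra $(-1,t)$ has no residues on $X$ and takes both values on $X(\R)$. It therefore obstructs strong approximation. Thus finite descent alone does not suffice in Theorem \ref{thm:main}(1).
\end{example}

\begin{example}\label{ex:surface}
Let $k$ be a number field, and choose $\cP\subset\PP^1$ and integers $m_P\ge2$. Compactify $\PP^1_t\times C^\circ$ over each $P$ by the toric model in the coordinates $(t,z_P)$ whose fan has the rays
\[
(1,0),\quad(1,m_P),\quad(1,m_P+1),\quad(-1,0).
\]
The resulting surface has cyclic quotient singularities. Let $X$ be its canonical orbifold. The fiber of $X\to\PP^1$ over $P$ has two components, of multiplicities $m_P$ and $m_P+1$. So $B=\PP^1$, and every choice of the $m_P$ occurs.

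The divisor $t=0$ has type $1\in N=\Z$, so the only admissible $\chi$ is zero. The proof of Theorem \ref{thm:main} then shows that $X$ satisfies strong approximation if $g\le1$.

Take for instance $k=\Q$, $\cP=\{0,1,\infty\}$ and $m_P=3$. Then $X(\Q)$ is dense in $X(\A_\Q)$. On the other hand, the Riemann-Hurwitz formula shows that every morphism $\PP^1_{\overline\Q}\to X$ has its image in a fiber.
\end{example}

We end with the proof of Theorem \ref{thm:sharp}. The first part follows the strategy of Smeets \cite{Sme}. It uses the following consequence of the $abc$ conjecture, for which we also refer to \cite{Sme}. If $g>1$, then for every finite set $S$ only finitely many $c\in C^\circ(k)$ satisfy $i_v(c,P)\in\{0\}\cup\Z_{\ge m_P}$ for all $P$ and all $v\notin S$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Choose an \'etale cover of $X$ by a smooth scheme $V$ of finite type. Choose a proper birational morphism $\widetilde V\to V$ from a smooth scheme, which is an isomorphism over $U$ and resolves the rational map to $C$. All components of the fiber of $\widetilde V$ over $P$ have multiplicity at least $m_P$.

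For almost all $v$, a point of $U(k_v)\cap\cX(\OO_v)$ lifts to an integral point of $\widetilde V$ over an unramified extension. Its multiplicity at $P$ is therefore $0$ or at least $m_P$. So for each $S$, the points of $U(k)$ which are integral outside $S$ have finitely many images in $C$.

Now take $x\in U(k)$ and lift it to $y\in Y_a(k)$. The open subscheme $U'\subset Y_a$ above $U$ is a rational variety. Let $\mathcal A\in\Br Y_a$ vanish at $y$. By Proposition \ref{prop:BV}, the class $e\mathcal A$ is unramified at every discrete valuation of $k(U')$ over $k$. It is thus constant on $U'$, and hence zero there.

Fix a finite place $v_0$. The group $H^2(U'_{k_{v_0}},\mu_e)$ is finite, so all classes in $\Br Y_a$ are constant on a common $v_0$-adic neighbourhood of $y$. We can therefore vary the $v_0$-component of $x$ in an open set without leaving $X(\A_k)^{\pi,\Br}$. This contradicts density, by the finiteness above.

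The argument for Theorem \ref{thm:curves} is the same and uses only that the class of a finite \'etale torsor is locally constant.

(2) Fix a non-empty finite set $S$ and $v_0\in S$. We show that the points which are $M$-integral outside $S$ lie in a closed subset of measure zero in $\PP^1(k_{v_0})$. This is clear for those which are $p$-th powers.

Let $c\notin k^p$ be such a point. Let $\operatorname{ht}(c)$ be its degree, $g_k$ the genus of $k$, and $i_v=\sum_Pi_v(c,P)$. Mason's inequality \cite{Mas} gives
\[
\frac13\sum_{v\notin S}i_v\deg v\le \operatorname{ht}(c)\le2g_k-2+\sum_{v\in S}\deg v+\sum_{v\notin S,\ i_v>0}\deg v .
\]
So the sum of the non-negative terms $(i_v-3)\deg v$, over the $v\notin S$ with $i_v>0$, is bounded independently of $c$. Thus $i_v\in\{0,3\}$ outside a fixed finite set of places. It follows that $c$ lifts to a rational point on one of finitely many genus one curves $E:aW^3=uw(u-w)$.

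Choose an origin in $E(k)$. This group is finitely generated, so it lies in finitely many cosets of $pE(k_{v_0})$. That subgroup is compact, and it has measure zero because multiplication by $p$ has zero differential. The images of these cosets in $\PP^1(k_{v_0})$ are again compact of measure zero.
\end{proof}

\end{document}
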